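\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Signs at Square-Free Indices]{A Short Proof That Square-Free Coefficients of Half-Integral Weight Eigenforms Change Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulse, K\i ral, Kuan and Lim showed that the Fourier coefficients of a half-integral weight cusp eigenform of level $4$ change sign infinitely often along the square-free integers. We deduce this from the Shimura correspondence, the Fricke involution and the trivial bound for cusp forms. If the sign were eventually constant, sifting by finitely many primes would show that the Dirichlet series of the form converges absolutely at $s=3/4$. A classical argument of Hardy shows that it does not.
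\end{abstract}

\maketitle

\section{Introduction}

Fix an odd integer $k$ and a non-zero cusp form $\f\in S_{k/2}(\Gamma_0(4))$ in the sense of Shimura \cite{sh}. With $e(z)=e^{2\pi iz}$, write
\begin{equation}\label{expansion}
\f(z)=\sum_{n=1}^\infty a(n)n^{\frac k4-\frac12}e(nz).
\end{equation}
The letter $t$ is reserved for square-free positive integers.

For a Hecke eigenform, Waldspurger's theorem \cite{w} relates $a(t)^2$ to the central value of a quadratic twist of the $L$-function of the Shimura lift. This leaves the sign of $a(t)$ undetermined. Prompted by a question of Kohnen, Hulse, K\i ral, Kuan and Lim \cite{hkkl} obtained the following result. (That $\f\neq0$ and that the $a(t)$ are real is implicit in their statement.)

\begin{theorem}\label{mainthm}
Suppose that the non-zero form $\f\in S_{k/2}(\Gamma_0(4))$ is an eigenform of $T_{k/2}(p^2)$ for every prime $p$, and that the numbers $a(t)$ are real. Then $a(t)>0$ for infinitely many square-free $t$, and $a(t)<0$ for infinitely many square-free $t$.
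\end{theorem}

The proof in \cite{hkkl} continues $\sum_t a(t)t^{-s}$ to $\Re(s)>3/4$. This takes functional equations for additive twists at all three cusps (one of them amended in \cite{jllrw}), Deligne's bound and the Phragm\'en--Lindel\"of principle. The resulting cancellation is then set against a lower bound for $\sum_{t\le x}|a(t)|$, which comes from the Rankin--Selberg method and Iwaniec's estimate \cite{iw} for $a(t)$. Lau, Royer and Wu \cite{lrw} made this argument quantitative, and Wei and Guo \cite{wg} recently carried it to general level. A second method, due to Lester and Radziwi\l\l\ \cite{lr} and extended in \cite{jls,ds}, produces far more sign changes. It rests on shifted convolution sums, Waldspurger's theorem and the quadratic large sieve.

Our aim is a proof of Theorem \ref{mainthm} that needs none of these tools; we do not try to count the sign changes. The argument concerns the single series
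\begin{equation}\label{series}
\sum_{n=1}^\infty\frac{|a(n)|}{n^{3/4}}.
\end{equation}
We show that it always diverges, and that it would converge if $a(t)$ were eventually of one sign.

The divergence is classical. We prove it by the method Hardy \cite{ha} used for sums of two squares. The underlying identity was established for general Hecke functional equations by Chandrasekharan and Narasimhan \cite{cn}, and lower bounds for abscissae of absolute convergence in any degree are discussed in \cite{ra}. For the convergence, we remove the multiples of $p^2$ for finitely many primes $p$ and estimate the remaining non-square-free terms by the Shimura correspondence. Saha \cite{sa} used a truncated sieve of this kind for the mean square of the coefficients. What we add is the observation that, when the $a(t)$ have one sign, the error in this sieve is at most half of the very sum being estimated, and so can be absorbed. No estimate has to be uniform in the modulus. A different soft argument, which gives non-vanishing but not sign changes, appears in \cite{gks}.

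\section{Automorphic Preliminaries}

We use three standard facts.

The first is the trivial bound. If $g(z)=\sum_{n\ge1}c(n)e(nz)$ is a cusp form of integral or half-integral weight $\kappa$, then $y^{\kappa/2}|g(x+iy)|$ is bounded, and $g(x+iy)\ll e^{-2\pi y}$ for $y\geq1$. Hence
\begin{equation}\label{trivial}
g(x+iy)\ll_g y^{-\kappa/2}e^{-y}\qquad(x\in\mathbb R,\ y>0).
\end{equation}
Parseval's identity on the line $y=1/X$ then gives
\begin{equation}\label{parseval}
\sum_{n\le X}|c(n)|^2\ll_g X^{\kappa},\qquad\text{and in particular}\quad c(n)\ll_g n^{\kappa/2}.
\end{equation}

The second is that the Fricke involution preserves $S_{k/2}(\Gamma_0(4))$; see \cite[\S1]{sh}. Thus
\begin{equation}\label{fricke}
(-2iz)^{-k/2}\,\f\Bigl(-\frac1{4z}\Bigr)=\sum_{n=1}^\infty b(n)e(nz),
\end{equation}
where the $b(n)$ are not all zero and $b(n)\ll n^{k/4}$.

The third is the Shimura correspondence \cite[Theorem 1.9 and Main Theorem]{sh}; see also \cite[\S2.1]{lrw}. If $k\ge5$ and $\f$ is an eigenform of every $T_{k/2}(p^2)$, then there are a cusp form
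\[
f(z)=\sum_{m=1}^\infty\lambda(m)m^{\frac k2-1}e(mz)
\]
of weight $k-1$, independent of $t$, and Dirichlet characters $\chi_t$, such that
\begin{equation}\label{shimura}
a(tm^2)=a(t)\sum_{d\mid m}\frac{\mu(d)\chi_t(d)}{\sqrt d}\,\lambda\Bigl(\frac md\Bigr)
\end{equation}
for all square-free $t$ and all $m\geq1$. The condition $k\ge5$ is automatic here. Indeed, $\f^4$ has weight $2k$ on a group of index $6$, so the valence formula gives it $k$ zeros in all, and at least four of them are at $\infty$.

It is convenient to put
\[
\alpha(n)=\frac{a(n)}{n^{3/4}},\qquad \nu=\frac{k+1}2,
\]
so that $\nu$ is a positive integer and \eqref{expansion} reads
\[
\f(z)=\sum_{n=1}^\infty\alpha(n)n^{\nu/2}e(nz).
\]

\section{The Contradiction}\label{contra}

Suppose that Theorem \ref{mainthm} fails for $\f$. After replacing $\f$ by $-\f$ if necessary, we have $a(t)\ge0$ for all but finitely many $t$. Proposition \ref{convergence} below, whose proof is independent of this section, then gives
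\begin{equation}\label{finite}
\sum_{n=1}^\infty|\alpha(n)|<\infty.
\end{equation}
We show that \eqref{finite} is incompatible with \eqref{fricke}.

At $z=iu/2$ with $u>0$, equation \eqref{fricke} says that
\[
\sum_{n=1}^\infty\alpha(n)n^{\nu/2}e^{-\pi n/u}=u^{k/2}\sum_{n=1}^\infty b(n)e^{-\pi nu}.
\]
For $w>0$, multiply by $wu^{-1/2}e^{-\pi w^2u}$ and integrate over $u>0$. On the left we use the familiar integral
\[
w\int_0^\infty e^{-\pi n/u-\pi w^2u}\,\frac{\mathrm du}{\sqrt u}=e^{-2\pi w\sqrt n},
\]
and on the right the gamma integral. The result is Hardy's identity
\begin{equation}\label{hardy}
\sum_{n=1}^\infty\alpha(n)n^{\nu/2}e^{-2\pi w\sqrt n}
=\frac{\Gamma(\nu)}{\pi^\nu}\sum_{n=1}^\infty\frac{w\,b(n)}{(w^2+n)^\nu}.
\end{equation}
Both series converge absolutely, since $\alpha(n)$ grows at most polynomially and $b(n)n^{-\nu}\ll n^{-k/4-1/2}$ with $k\geq 5$. This justifies the termwise integration. The left side of \eqref{hardy} is holomorphic for $\Re(w)>0$. The right side is meromorphic on $\mathbb C$, with poles only among the points $\pm i\sqrt n$. Hence \eqref{hardy} holds throughout $\Re(w)>0$.

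Choose $\ell$ with $b(\ell)\ne0$. Put $w=\delta+i\sqrt\ell$ in \eqref{hardy}, multiply by $\delta^\nu$, and let $\delta\to0^+$. The right side of \eqref{hardy} has a pole of order exactly $\nu$ at $i\sqrt\ell$, coming from the term $n=\ell$, so on that side the limit is non-zero. On the left side, the absolute value is at most
\[
\sum_{n=1}^\infty|\alpha(n)|\,(\delta\sqrt n)^{\nu}e^{-2\pi\delta\sqrt n}.
\]
The function $x^\nu e^{-2\pi x}$ is bounded for $x\ge0$ and vanishes at $0$. By \eqref{finite} and dominated convergence, this sum therefore tends to $0$, which is a contradiction. It remains only to establish \eqref{finite}.

\section{Absolute Convergence}

We first compare $\alpha(tm^2)$ with $\alpha(t)$. The following lemma is a weak, averaged substitute for \cite[Lemma 4.1]{hkkl}, and the trivial bound is enough to prove it.

\begin{lemma}\label{squares}
There are numbers $B(m)\ge0$ with $\sum_m B(m)<\infty$ such that
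\[
|\alpha(tm^2)|\le B(m)\,|\alpha(t)|
\]
for all square-free $t$ and all $m\ge1$.
\end{lemma}

\begin{proof}
By \eqref{shimura} the inequality holds with $B(m)=m^{-3/2}\sum_{d\mid m}|\lambda(d)|$, and
\[
\sum_{m=1}^\infty B(m)=\zeta(3/2)\sum_{d=1}^\infty\frac{|\lambda(d)|}{d^{3/2}}.
\]
Applying \eqref{parseval} to $f$ gives $\sum_{X\le d<2X}|\lambda(d)|^2\ll X$. By the Cauchy--Schwarz inequality, the range $X\le d<2X$ therefore contributes $O(X^{-1/2})$ to the last series. Now sum over $X=1,2,4,\dots$.
\end{proof}

Next we record the cancellation in $\alpha(n)$ over residue classes to a fixed modulus.

\begin{lemma}\label{periodic}
Let $\mathcal N$ be the set of positive integers in a fixed union of residue classes modulo $Q$. Then $\sum_{n\in\mathcal N}\alpha(n)e^{-2\pi ny}$ is a bounded function of $y>0$.
\end{lemma}

\begin{proof}
The indicator function of $\mathcal N$ is a linear combination of the characters $n\mapsto e(jn/Q)$ with $0\le j<Q$. So
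\[
g(z)=\sum_{n\in\mathcal N}\alpha(n)n^{\nu/2}e(nz)
\]
is a linear combination of the translates $\f(z+j/Q)$. By \eqref{trivial}, we have $g(iy+iu)\ll u^{-k/4}e^{-u}$ uniformly for $y,u>0$. Termwise integration, which is legitimate because $y>0$, now gives
\[
\sum_{n\in\mathcal N}\alpha(n)e^{-2\pi ny}
=\frac{(2\pi)^{\nu/2}}{\Gamma(\nu/2)}\int_0^\infty g(iy+iu)\,u^{\frac\nu2-1}\dd u
\ll\int_0^\infty u^{-3/4}e^{-u}\dd u .
\]
The last integral is finite and does not depend on $y$.
\end{proof}

The assumption on signs enters only in the final step.

\begin{prop}\label{convergence}
Let $\f$ be as in Theorem \ref{mainthm}. If $a(t)\ge0$ for all but finitely many square-free $t$, then $\sum_n|\alpha(n)|<\infty$.
\end{prop}

\begin{proof}
For $y>0$ put
\[
S(y)=\sum_t|\alpha(t)|e^{-2\pi ty},
\]
which is finite. By Lemma \ref{squares} we may fix $P$ with $\sum_{m>P}B(m)\le\frac12$. Let $\mathcal N$ consist of the positive integers that are not divisible by $p^2$ for any prime $p\le P$. Membership of $\mathcal N$ depends only on the residue class modulo $\prod_{p\le P}p^2$.

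Every square-free number lies in $\mathcal N$. Every other member of $\mathcal N$ has the form $tm^2$, where $m>1$ has no prime factor $p\le P$, so that $m>P$. Lemma \ref{squares} therefore gives
\begin{equation}\label{sieve}
\begin{split}
\Bigl|\sum_{n\in\mathcal N}\alpha(n)e^{-2\pi ny}-\sum_t\alpha(t)e^{-2\pi ty}\Bigr|
&\le\sum_t\sum_{m>P}B(m)|\alpha(t)|e^{-2\pi tm^2y}\\
&\le\tfrac12S(y).
\end{split}
\end{equation}
On the left of \eqref{sieve}, the first sum is $O(1)$ by Lemma \ref{periodic}, and the second is $S(y)+O(1)$ by the assumption on signs. Both estimates are uniform in $y>0$. Thus
\[
S(y)\le\tfrac12S(y)+O(1),
\]
and $S(y)$ is bounded. Letting $y\to0^+$, we find by monotone convergence that $\sum_t|\alpha(t)|<\infty$. A last application of Lemma \ref{squares} yields
\[
\sum_{n=1}^\infty|\alpha(n)|=\sum_t\sum_{m=1}^\infty|\alpha(tm^2)|
\le\sum_{m=1}^\infty B(m)\sum_t|\alpha(t)|<\infty.\qedhere
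\]
\end{proof}

This supplies \eqref{finite}, and the proof of Theorem \ref{mainthm} is complete.

\end{document}
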